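\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}

\title{The probability that random cliques form a packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the probability $\zeta$ that $t$ random $k$-cliques of $K_n$ are edge-disjoint. Acan and Kahn, who used this quantity to disprove a conjecture of Alon and Spencer, asked whether $\log\zeta$ is given by the natural independence heuristic. We determine $\log\zeta$ asymptotically for all $1\ll k\le n^{1/3}$ and $1\ll t\ll n^2/k^2$. There is a phase transition. The heuristic is correct up to $t=2n^2\log(n/k^2)/k^3$ and false beyond this point, where the count is attained by mixing a random packing with an algebraic one. We also treat packings of positive density, and deduce upper bounds on clique packings in $G(n,p)$.
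\end{abstract}

\maketitle

\section{Introduction}

A \emph{packing} is a sequence of pairwise edge-disjoint cliques. Choose $t$ subsets of $[n]$ of size $k$ independently and uniformly, and write $\zeta=\zeta(n,k,t)$ for the probability that they form a packing in $K_n$. The number of linear $k$-uniform hypergraphs on $[n]$ with $t$ edges is $\binom nk^t\zeta/t!$, so to estimate $\zeta$ is to count partial Steiner systems of a given size.

Alon and Spencer~\cite{AS} conjectured that a constant proportion of the edges of $G(n,1/2)$ can be covered by edge-disjoint cliques of nearly maximum size $k$. Acan and Kahn~\cite{AK} showed, by bounding $\zeta$, that there is room for only $O(n^2/k^3)$ such cliques. Griffiths and Mattos~\cite{GM} then proved that this order is correct. Acan and Kahn single out the behaviour of $\zeta$, for $1\ll k\ll\sqrt n$, as the more basic problem~\cite[Question~1.4]{AK}.

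To describe their question we need some notation. All logarithms are natural, and
\[
N:=\binom n2,\qquad r:=\binom k2,\qquad \rho:=\frac{tr}{N},\qquad d:=\frac{tk}{n},\qquad \phi(y):=y+(1-y)\log(1-y).
\]
Thus a packing has edge density $\rho$, and the average vertex lies in $d$ of its cliques. Pretending that the $tr$ edges of the cliques are chosen independently leads to the prediction $\log(1/\zeta)\sim N\phi(\rho)$. For $t\ll n^2/k^2$ this reads
\begin{equation}\label{heur}
\log(1/\zeta)\,\sim\,\frac{t^2k^4}{4n^2}.
\end{equation}
Acan and Kahn suggested that these predictions might be the truth. They proved~\cite[Theorem~1.5]{AK} that
\begin{equation}\label{AKbound}
\log(1/\zeta)\ge(1-o(1))\frac{t^2k^4}{4n^2}\qquad\text{if $1\ll k\ll\sqrt n$ and $1\ll t\ll n^2/k^3$.}
\end{equation}
For $t=Dn^2/k^3$ with $D$ large they obtained $\log(1/\zeta)=\Omega(tk\log D)$, where \eqref{heur} predicts $Dtk/4$. McKay and Tian~\cite{MT} found the asymptotics of $\zeta$ itself for $t\ll n^{3/2}/k^3$. Our main result determines $\log\zeta$ for every $t\ll n^2/k^2$.

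\begin{theorem}\label{main}
Let $1\ll k\le n^{1/3}$ and $1\ll t\ll n^2/k^2$, and set $t_*:=2n^2\log(n/k^2)/k^3$. Then
\[
\log(1/\zeta)\,=\,(1+o(1))\cdot
\begin{cases}
\dfrac{t^2k^4}{4n^2}&\text{if }t\le t_*,\\[3mm]
\Big(t-\dfrac{t_*}{2}\Big)\,k\log d&\text{if }t> t_*.
\end{cases}
\]
The same formula holds for $n^{1/3}<k\ll\sqrt n$ and $n\le t\ll n^2/k^2$.
\end{theorem}

If $k=O(\log n)$, as in the application to random graphs, then $t_*=\Omega(n^2/k^2)$ and so \eqref{heur} holds in the whole range. If $\log n\ll k\le n^{1/3}$, then \eqref{heur} holds exactly when $t\le(1+o(1))t_*$. That it must fail eventually follows from the trivial bound $\zeta\ge\binom nk^{-t}$, valid whenever a packing exists. The theorem shows that it fails before this bound applies, and gives the correct value from then on.

Our second result concerns packings of positive density.

\begin{theorem}\label{dense}
Fix $\eps>0$, and let $1\ll k\ll\sqrt n$ and $\eps\le\rho\le1-\eps$.
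\begin{enumerate}
\item[(a)] If $k\log\frac1{1-\rho}\le(2-\eps)\log n$, then $\log(1/\zeta)\sim N\phi(\rho)$.
\item[(b)] If $k\gg\log n$, then $\log(1/\zeta)\sim tk\log d$.
\end{enumerate}
\end{theorem}

Two ranges remain open. One is $k>n^{1/3}$ with $t<n$. The other is $k=\Theta(\log n)$ with $\rho$ a constant too large for Theorem~\ref{dense}(a).

\subsection{Intuition for the phase transition}
Suppose that $\rho=o(1)$, and build a packing one clique at a time. If the first $i$ cliques look random, then the next must avoid a random-looking graph of density $ir/N$. This costs about $ir^2/N$ in entropy. Alternatively, we may take the next clique from a blow-up of an algebraic design, at a fixed cost of about $k\log d$. Such designs are so dense that all the cliques we need fit on a negligible set of vertices. We should therefore use random cliques until the two costs are equal, which happens at $i\approx t_*$, and algebraic cliques afterwards. Adding up the costs gives the formula in Theorem~\ref{main}.

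The main difficulty is to show that nothing does better. A given packing may be far easier to avoid than a random one. Moreover, a clique may be partly algebraic and partly random, with the earlier cliques determining some of its vertices but not the others.

\subsection{A discussion about random graphs}
Let $\nu_k(G)$ be the largest number of edge-disjoint $k$-cliques in $G$. Following~\cite{GM}, define $\gamma$ by $\binom nkp^r=n^\gamma$. The function $\phi(x)/x$ increases from $0$ to $1$ on $(0,1]$.

\begin{theorem}\label{Gnp}
Fix $p\in(0,1)$, and let $k\to\infty$ with $\gamma\ge2+\Omega(1)$. Suppose that $p\le1/2$ or that $k\sim2\log_{1/p}n$. Let $x\in(0,1]$ be maximal with $\phi(x)/x\le(\gamma-2)(\log n)/r$. Then, with high probability,
\[
\nu_k(G(n,p))\le(1+o(1))\,x\,pN/r .
\]
\end{theorem}

For $k\sim2\log_{1/p}n$ the bound is $(4+o(1))(\gamma-2)pn^2\log n/k^4$. Griffiths and Mattos obtained this for near-maximal cliques on the assumption that \eqref{heur} holds. For $p\le1/2$ the theorem also rules out nearly perfect packings as soon as $k\ge(2+\eps)\log n/(1+\log(1/p))$. When $p=1/2$, this threshold is about $41\%$ of the clique number. We do not prove matching lower bounds on $\nu_k$.

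\subsection{Historical background on the methods}
For fixed $k$, partial and complete Steiner systems have been counted by random greedy and entropy arguments~\cite{GP,LL,Kee}, the latter going back to Radhakrishnan~\cite{Rad}. See~\cite{BF,Lee} for recent counts of hypergraph matchings, and~\cite{JPPS,KP} for the probability of avoiding a fixed configuration at its critical density. Parisi and Zamponi~\cite{PZ} gave physical arguments for a phase transition in the related problem of binary codes.

Our upper bound on $\zeta$ combines entropy with the cumulative hazard of survival analysis. Its short lists of candidate vertices are in the spirit of Kleitman and Winston~\cite{KW}, and its repeated conditioning resembles correlation rounding~\cite{RT}. Our lower bound uses a relative of the clique removal process of~\cite{GM}, in which weights are rescaled by survival probabilities, as in the colouring arguments of Johansson~\cite{Joh} and Kahn~\cite{Kahn}. The idea of gaining entropy by blowing up an extremal structure is taken from Morris and Saxton~\cite{MS}.

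\subsection*{Plan of the article}
In Section~\ref{sec:over} we reduce Theorems~\ref{main} and~\ref{dense} to two propositions. The first, an upper bound on $\zeta$, is proved in Sections~\ref{sec:haz} and~\ref{sec:upper}. The second, a lower bound, is proved in Section~\ref{sec:lower}. Section~\ref{sec:Gnp} contains the proof of Theorem~\ref{Gnp}.

\section{Overview of the proof}\label{sec:over}

We identify cliques with their vertex sets. Set $\lambda:=\rho k$, so that
\[
\lambda\sim\frac{tk^3}{n^2},\qquad d\sim\frac{\lambda n}{k^2},\qquad N\rho^2\sim\frac{\lambda tk}{2}.
\]
Note that $\phi'(y)=\log\frac1{1-y}$ and $\phi(y)=\sum_{j\ge2}\frac{y^j}{j(j-1)}$. In particular, $y^2/2\le\phi(y)\le y^2$.

In all three theorems we shall have
\begin{equation}\label{standing}
1\ll k\ll\sqrt n,\qquad 1-\rho=\Omega(1),\qquad\text{and}\qquad k\le n^{1/3}\ \text{ or }\ t\ge n.
\end{equation}
Two consequences will be used repeatedly. If $\lambda=O(\log n)$, then $k\le n^{1/3+o(1)}$. If $\lambda=\Omega(1)$, then $t=\Omega(n)$ and $\log d=\Theta(\log n)$.

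\begin{prop}\label{upper}
If \eqref{standing} holds and $\lambda=\Omega(1)$, then $\log(1/\zeta)\ge(1-o(1))\Phi$, where
\[
\Phi:=\min_{0\le x\le1}\big\{N\phi(x\rho)+(1-x)\,tk\log d\big\}.
\]
\end{prop}

Differentiating in $x$ shows that
\begin{equation}\label{endpoint}
\Phi=N\phi(\rho)\qquad\text{whenever}\qquad (k-1)\log\tfrac1{1-\rho}\le2\log d .
\end{equation}

\begin{prop}\label{lower}
Fix $\eps\in(0,1)$. Let $1\ll k\le n^{1/3+o(1)}$, $t\to\infty$ and $\rho\le1-\eps$. If
\[
k\log\tfrac1{1-\rho}\le(2-\eps)\log(n/k^2),
\]
then $\log(1/\zeta)\le(1+o(1))N\phi(\rho)$.
\end{prop}

The algebraic packings are supplied by the following lemma.

\begin{lemma}\label{crystal}
For each $\eps\in(0,1)$ there is $c>0$ such that the following holds. If $k\to\infty$, $t\ge n$, $\rho=o(1)$ and $s\le t$, then a set of $\lfloor\eps n\rfloor$ vertices carries at least $\binom nk^s(c/d)^{ks}$ packings of $s$ cliques of size $k$.
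\end{lemma}

\begin{proof}
Choose a prime $q\in[3d/\eps,6d/\eps]$ and set $b:=\lfloor\eps n/(kq)\rfloor$. We have $q\ge d\ge k$ and $kd\sim\rho n=o(n)$. Hence $b\ge\eps n/(2kq)\ge\eps^2n/(12kd)$ and $q^2b\ge t$.

Use the vertex set $X\times\mathbb F_q\times[b]$, where $X\subseteq\mathbb F_q$ has size $k$. For each of the $q^2$ affine functions $f$ on $\mathbb F_q$ and each $x\in X$, choose a permutation $\sigma_{f,x}$ of $[b]$. The $q^2b$ sets
\[
\{(x,f(x),\sigma_{f,x}(j)):x\in X\}
\]
form a packing: two with the same $f$ are disjoint, and two with different $f$ share at most one vertex. List them in lexicographic order of $(f,j)$ and keep the first $s$. Since $b(b-1)\cdots(b-j+1)\ge(b/3)^j$ for $j\le b$, this produces at least $(b/3)^{ks}$ different packings. The lemma follows, as $\binom nk\le(3n/k)^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, assuming Propositions~\ref{upper} and~\ref{lower}]
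Let $\Psi$ be the claimed asymptotic value of $\log(1/\zeta)$. By passing to a subsequence, we may assume that $\lambda$, $\lambda/\log n$ and $t/t_*$ converge in $[0,\infty]$. Note that $t/t_*\sim\lambda/(2\log(n/k^2))$.

We first show that $\log(1/\zeta)\ge(1-o(1))\Psi$. If $\lambda\to0$, this is \eqref{AKbound}. Otherwise Proposition~\ref{upper} applies, and since $\rho=o(1)$,
\[
\Phi\sim tk\min_{0\le x\le1}\big\{\lambda x^2/4+(1-x)\log d\big\}.
\]
The minimum is attained at $x=\min\{1,2(\log d)/\lambda\}$. If $\lambda\ll\log n$, then $x=1$ and $t\le t_*$. If $\lambda=\Theta(\log n)$, then $\log d\sim\log(n/k^2)$, and so $x\sim\min\{1,t_*/t\}$. If $\lambda\gg\log n$, then $x$ and $t_*/t$ both tend to $0$. In each case $\Phi\sim\Psi$.

We turn to the reverse inequality. If $\lim t/t_*<1$, it follows from Proposition~\ref{lower}. Otherwise $t\ge n$ and $\Psi\sim(t-t_*/2)k\log d$. If $\lambda\gg\log n$, it then follows from Lemma~\ref{crystal} with $s=t$.

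In the remaining case $\lambda=\Theta(\log n)$. Fix a small $\eps>0$, and set $n_1:=n-\lfloor\eps n\rfloor$ and $t_1:=\lfloor(1-3\eps)t_*\rfloor$. As $1-3\eps\le(1-\eps)^3$, Proposition~\ref{lower} applies to $(n_1,k,t_1)$ and gives
\[
\log(1/\zeta(n_1,k,t_1))\le(1+o(1))\tfrac12t_*k\log d .
\]
Place the first $t_1$ cliques on $n_1$ of the vertices, and use Lemma~\ref{crystal} to place the remaining cliques on the others. Since $\binom{n_1}k\ge2^{-k}\binom nk$, we obtain
\[
\log(1/\zeta)\le(1+o(1))\tfrac12t_*k\log d+(t-t_1)k\log d+O(tk)\le(1+O(\eps))\Psi .
\]
As $\eps$ is arbitrary, this completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dense}, assuming Propositions~\ref{upper} and~\ref{lower}]
Here $t\gg n$, so \eqref{standing} holds. In (a) we have $k=O(\log n)$, and hence $\log d\sim\log(n/k^2)\sim\log n$. The result follows from \eqref{endpoint} and the two propositions.

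In (b) we have $\lambda\gg\log n$, so $\Phi\sim tk\log d$. For the reverse inequality take a prime $q\le n/k$ with $q\sim n/k$. The construction of Lemma~\ref{crystal} with $b=1$ gives a packing of $q^2\ge t$ cliques. Hence $\log(1/\zeta)\le t\log\binom nk\sim tk\log d$.
\end{proof}

\subsection{The method of proof and concentration inequalities}
To prove Proposition~\ref{upper} we reveal a uniformly random packing one clique at a time. For each set of edges we record its \emph{hazard}, the accumulated conditional probability that one of its edges is used. A clique which survives a large hazard must have small entropy. On the other hand, few edges can be used while their hazard is small, whatever the structure of the packing. The remaining work is to compare the hazard of a clique with the sum of the hazards of its edges. The comparison fails only at vertices which belong to a short list, and each such vertex loses about $\log d$ in entropy.

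We write $H$ for entropy. Gibbs' inequality states that if $X$ takes values in a finite set, and $\omega\ge0$ is positive on the support of $X$, then
\begin{equation}\label{gibbs}
H(X)+\E\log\omega(X)\le\log\sum\nolimits_x\omega(x).
\end{equation}
Taking $\omega(Y)=(k/M)^{|Y|}$ shows that a random subset $Y$ of a fixed set of at most $M$ elements satisfies
\begin{equation}\label{subset}
H(Y)\le\E|Y|\log(M/k)+k .
\end{equation}

We also use two concentration inequalities.

\begin{lemma}[McDiarmid~\cite{McD}]\label{mcd}
If $Z$ is a function of independent variables, and changing the $u$th changes $Z$ by at most $c_u$, then $\PP(Z\le\E Z-\alpha)\le\exp(-2\alpha^2/\sum_uc_u^2)$ for all $\alpha>0$.
\end{lemma}

\begin{lemma}[Freedman~\cite{Fre}]\label{freedman}
If a martingale $(X_i)$ has increments at most $R$ in absolute value, and their conditional variances always sum to at most $V$, then $\PP(|X_i-X_0|\ge\alpha)\le2\exp(-\alpha^2/(2V+2R\alpha))$ for all $\alpha>0$.
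\end{lemma}

\section{Controlling the hazards}\label{sec:haz}

In this section and the next we work under the hypotheses of Proposition~\ref{upper}, and we may assume that $\zeta>0$. Let $(K_1,\dots,K_t)$ be a uniformly random packing, and let $\F_i$ be generated by $K_1,\dots,K_i$. By the chain rule,
\begin{equation}\label{chain}
\log(1/\zeta)=\sum_{i=0}^{t-1}D_i,\qquad\text{where}\qquad D_i:=\log\binom nk-H(K_{i+1}\mid\F_i)\ge0 .
\end{equation}
Fix $\eps\in(0,1/4)$ and set $T:=\lfloor(1-\eps)t\rfloor$. The $o(\cdot)$ terms below may depend on $\eps$, but are uniform in $i<T$. The random objects we consider may use additional randomness.

For a $k$-set $L$, and a family $\LL$ of $k$-sets, define
\[
w_i(L):=\sum_{j=0}^{i-1}\PP(K_{j+1}=L\mid\F_j)\qquad\text{and}\qquad w_i(\LL):=\sum_{L\in\LL}w_i(L).
\]
The \emph{hazard} of a graph $J\subseteq K_n$ is
\[
h_i(J):=w_i(\{L:L\text{ contains an edge of }J\}).
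\]
We call $J$ \emph{open} at time $i$ if it shares no edge with any of $K_1,\dots,K_i$. For a vertex set $A$, both notions refer to the complete graph on $A$.

\begin{lemma}\label{entropy}
Suppose that each element $x$ of a finite set is assigned a graph $J(x)$ and a weight $\omega(x)>0$, with $\sum_x\omega(x)\le1$. If $X$ is a random element such that $J(X)$ is always open at time $i$, then
\[
H(X\mid\F_i)\le\E\log(1/\omega(X))-\E\,h_i(J(X)).
\]
\end{lemma}

\begin{proof}
For a fixed graph $J$, let $I_j(J)$ equal $\exp(h_j(J))$ if $J$ is open at time $j$, and $0$ otherwise. Since $(1-c)\exp(c)\le1$, this is a supermartingale, and so $\E I_i(J)\le1$. Apply \eqref{gibbs} conditionally on $\F_i$, with the weights $\omega(x)I_i(J(x))$, and then take expectations. By Jensen's inequality the right-hand side is at most $\log\sum_x\omega(x)\E I_i(J(x))\le0$.
\end{proof}

The next lemma shows that the edges of the packing have large total hazard at the moments when they are used. This remains true if we keep only some of them.

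\begin{lemma}\label{edges}
\begin{enumerate}
\item[(a)] We have $h_i(e)\le1/\eps$ for every edge $e$ and every $i\le T$.
\item[(b)] For $i<T$ let $\theta_i\colon E(K_{i+1})\to[0,1]$ be random functions, and define $y$ by $yN=\E\sum_{i<T}\sum_e\theta_i(e)$. Then
\[
\E\sum_{i<T}\sum_{e\in E(K_{i+1})}\theta_i(e)h_i(e)\ge N\phi(y)-2r/\eps .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu_j:=\PP(e\subseteq K_{j+1}\mid\F_j)$. Given $\F_j$, the cliques $K_{j+1},\dots,K_t$ have the same distribution, and at most one of them contains $e$. Hence $\mu_j\le1/(t-j)\le\kappa:=1/(\eps t)$ for $j<T$, which gives (a).

For (b), fix $e$ and $a\ge0$. Let $\sigma$ be the minimum of $T$ and the first $i$ with $h_i(e)>a$, so that $h_\sigma(e)\le a+\kappa$. The process
\[
1\{e\text{ is open at time }i\}\prod_{j<i}(1-\mu_j)^{-1}
\]
is a martingale of mean $1$. At time $\sigma$ the product is at most $\exp(b)$, where $b:=(a+\kappa)/(1-\kappa)$. Thus $e$ is open at time $\sigma$ with probability at least $\exp(-b)$. If $e\subseteq K_{i+1}$ for some $i<T$ with $h_i(e)\le a$, then $e$ is not open at time $\sigma$. Summing over $e$, we deduce that
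\[
\E\sum_{i<T}\sum_e\theta_i(e)1\{h_i(e)>a\}\ge N\big(y-1+\exp(-b)\big)_+ .
\]
Now integrate over $a\ge0$, using $\int_0^\infty(y-1+\exp(-b))_+\,db=\phi(y)$. The integral of the right-hand side is at least
\[
N(1-\kappa)\Big(\phi(y)-\frac{\kappa y}{1-\kappa}\Big)\ge N\phi(y)-2\kappa yN .
\]
As $y\le\rho$, we have $2\kappa yN\le2r/\eps$.
\end{proof}

The hazard of a clique can be less than the sum of the hazards of its edges, because a set $L$ may contain several of them. To measure this, let $g(j):=j$ for $j\ge2$ and $g(0)=g(1):=0$, and define
\[
W_i(A):=\sum_Lw_i(L)\,g(|L\cap A|),\qquad \pi_i(v,A):=\sum_{L\ni v}w_i(L)\,g(|(L\cap A)\setminus\{v\}|).
\]
Both are increasing in $A$. For $v\notin A$ we have
\begin{equation}\label{overlap}
w_i(\{L\ni v:|L\cap A|=1\})=\sum_{u\in A}h_i(uv)-\pi_i(v,A).
\end{equation}

Given an integer $\ell$, let $R_i(A)$ be the list of the $\ell$ vertices $v\notin A$ with the largest values of $\pi_i(v,A)$, with ties broken by label. It is determined by $A$ and $\F_i$. Since $\sum_{v\notin A}\pi_i(v,A)\le kW_i(A)$, we have
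\begin{equation}\label{list}
\pi_i(v,A)\le kW_i(A)/\ell\qquad\text{for all }v\notin A\cup R_i(A).
\end{equation}

\begin{lemma}\label{Wbound}
We have $\E\,W_i(K_{i+1})=O(k\log^2n)$.
\end{lemma}

\begin{proof}
Let $a\ge0$ be an integer with $2^a\le k$. Form $A$ by keeping each vertex of $K_{i+1}$ independently with probability $2^{-a}$. Lemma~\ref{entropy}, with $\omega(A)=n^{-|A|}/3$, gives
\[
\E\,h_i(A)\le2^{-a}k\log n+\log3 .
\]
If $2^{a+1}\le|L\cap K_{i+1}|<2^{a+2}$, then $|L\cap A|\ge2$ with probability at least an absolute constant. These sets $L$ therefore contribute $O(2^a\,\E h_i(A))=O(k\log n)$ to $\E W_i(K_{i+1})$. It remains to sum over $a$.
\end{proof}

\section{The upper bound on $\zeta$}\label{sec:upper}

In this section we prove Proposition~\ref{upper}. The two key lemmas bound the loss $D_i$ at a single step.

\begin{lemma}\label{small}
Suppose that $\lambda=o(\log n)$, and let $i<T$. There is a random function $\theta_i\colon E(K_{i+1})\to\{0,1\}$ such that
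\[
\E\sum_e\theta_i(e)\ge r-\frac{4k(D_i+k)}{\log n}\qquad\text{and}\qquad D_i\ge\E\sum_e\theta_i(e)h_i(e)-o(k).
\]
\end{lemma}

\begin{lemma}\label{large}
Suppose that $\lambda=\Omega(\log n)$, and let $i<T$. There are disjoint random sets $F_i,C_i\subseteq K_{i+1}$ with $\E|F_i\cup C_i|\ge(1-2\eps)k$ such that
\[
D_i\ge\E|F_i|\log d+\bigg(\frac12\,\E\sum_{v\in C_i}\ \sum_{u\in K_{i+1}\setminus\{v\}}h_i(uv)-\eps\lambda k\bigg)_{\!+}-3\eps k\log n .
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{upper}, assuming Lemmas~\ref{small} and~\ref{large}]
By passing to a subsequence, we may assume that one of the two lemmas applies. Since $N\rho^2=\Omega(tk)$ and $t\gg k$, the error $2r/\eps$ in Lemma~\ref{edges} is $o(N\rho^2)$.

Suppose first that $\lambda=o(\log n)$. As $\Phi\le N\phi(\rho)$, we may assume that $\sum_iD_i\le N\phi(\rho)\le\lambda tk$. The functions $\theta_i$ of Lemma~\ref{small} then have $y\ge(1-\eps-o(1))\rho$. By \eqref{chain} and Lemma~\ref{edges},
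\[
\log(1/\zeta)\ge N\phi(y)-o(N\rho^2)\ge(1-O(\eps))N\phi(\rho),
\]
where we used that $\phi'=O(\rho)$ on $[0,\rho]$. Letting $\eps\to0$ settles this case.

Now suppose that $\lambda=\Omega(\log n)$. Define $x$ by $\sum_{i<T}\E|C_i|=xtk$, and set $\theta_i(uv):=|\{u,v\}\cap C_i|/2$. Then $y=x\rho$. We have $\lambda tk\le3N\rho^2$, so by Lemma~\ref{edges} the middle terms in Lemma~\ref{large} sum to at least
\[
N\big(\phi(x\rho)-4\eps\rho^2\big)_+\ge N\phi(x'\rho),\qquad\text{where }x':=(x-3\sqrt\eps)_+ .
\]
Here we used that $\phi(a+b)\ge\phi(a)+b^2/2$ for $a,b\ge0$. Also, $\sum_{i<T}\E|F_i|\ge(1-x'-O(\sqrt\eps))tk$. Therefore
\[
\log(1/\zeta)\ge\Phi-O(\sqrt\eps)\,tk\log n .
\]
Considering $x\le1/2$ and $x\ge1/2$ separately in the definition of $\Phi$ shows that $\Phi=\Omega(tk\log n)$. Letting $\eps\to0$ completes the proof.
\end{proof}

In the proofs of the two lemmas we write $K:=K_{i+1}$, and drop the subscript $i$ from $w$, $h$, $W$, $\pi$ and $R$.

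\begin{proof}[Proof of Lemma~\ref{small}]
Take $\ell:=\lceil k^2\log^3n\rceil\le n^{2/3+o(1)}$. Let $v_1,\dots,v_k$ be a uniformly random ordering of $K$, and set $A_j:=\{v_1,\dots,v_{j-1}\}$. Call $v_j$ \emph{listed} if $v_j\in R(A_j)$. For $u\in A_j$, set $\theta_i(uv_j):=0$ if $v_j$ is listed, and $\theta_i(uv_j):=1$ otherwise.

Apply \eqref{gibbs} with weight $n^{1/4}$ on $R(A_j)$ and weight $1$ on the other vertices outside $A_j$. As $n^{1/4}\ell=o(n)$, this gives
\[
\log(n-j+1)-H(v_j\mid\F_i,v_1,\dots,v_{j-1})\ge\tfrac14\,\PP(v_j\text{ is listed})\log n-1 .
\]
The left-hand sides sum to $D_i$. So the expected number of listed vertices is at most $4(D_i+k)/\log n$, which proves the first inequality.

Lemma~\ref{entropy}, with $X=K$ and uniform weights, gives $D_i\ge\E h(K)$. Classify the sets $L$ with $|L\cap K|\ge2$ according to the second vertex of $L\cap K$, and keep only the classes of unlisted vertices. By \eqref{overlap} and \eqref{list},
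\[
h(K)=\sum_{j=1}^kw(\{L\ni v_j:|L\cap A_j|=1\})\ge\sum_e\theta_i(e)h(e)-\frac{k^2W(K)}{\ell}.
\]
By Lemma~\ref{Wbound} the last term has expectation $O(k/\log n)$.
\end{proof}

When $\lambda=\Omega(\log n)$ a positive proportion of the vertices may be listed. We then need to add two losses: $\log d$ for each listed vertex, and the hazard of the edges at the other vertices. Lemma~\ref{entropy} applied to $K$ cannot do this, since the first loss might be what pays for the second. We separate them by attaching several independent copies of the unpredictable part of $K$ to one copy of the predictable part.

\begin{proof}[Proof of Lemma~\ref{large}]
Set
\[
m:=\lceil1/\eps\rceil,\qquad \eta:=\eps\lambda/m,\qquad \ell:=\lceil k^2\log^3n/\lambda\rceil,\qquad \ell':=\ell\log n .
\]
Note that $\eta\to\infty$, that $\ell\ge k$, and that $\ell'=n^{1+o(1)}/d$.

\medskip\noindent\emph{Step 1: the predictable part.}
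Form $S$ by keeping each vertex of $K$ independently with probability $\eps$. Set $F^0:=S$ and $F^1:=S\cup(K\cap R(S))$. For $a\ge1$, define
\[
P^a:=\big\{v:\PP(v\in K\mid\F_i,F^0,\dots,F^a)\ge k/\ell'\big\},\qquad F^{a+1}:=F^a\cup(K\cap P^a).
\]
The conditional probabilities sum to $k$, so $|P^a|\le\ell'$. As the sets $F^a$ increase inside $K$, we may fix $a\in[m]$ with
\begin{equation}\label{stable}
\E|F^{a+1}\setminus F^a|\le k/m\le\eps k .
\end{equation}
Let $F:=F^a$ and $B:=K\setminus F$, and let $\G$ be generated by $\F_i$ and $F^0,\dots,F^a$. Each increment after $F^0$ lies in a set of size at most $\ell'$ which is determined by the earlier information. So \eqref{subset} gives
\begin{equation}\label{HF}
H(F^0,\dots,F^a\mid\F_i)\le\eps k\log n+\E|F|\log(\ell'/k)+(m+1)k .
\end{equation}

\medskip\noindent\emph{Step 2: copies of the remainder.}
Let $B^1:=B$, and let $B^2,\dots,B^m$ be further copies of $B$, such that all $m$ are conditionally independent and identically distributed given $\G$. Each $K^j:=F\cup B^j$ has the same joint distribution with $\G$ as $K$, and so is open at time $i$. Let $J$ be the union of the complete graphs on $K^1,\dots,K^m$.

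Apply Lemma~\ref{entropy} to $X=(F,B^1,\dots,B^m)$, giving a tuple of sets of total size $s$ the weight $\exp(-(m+1)k)(k/n)^s$. We obtain
\[
mH(B\mid\G)\le H(X\mid\F_i)\le\big(\E|F|+m\E|B|\big)\log(n/k)+(m+1)k-\E h(J).
\]
Divide by $m$ and add \eqref{HF}. This shows that
\[
H(K\mid\F_i)\le k\log(n/k)-\E|F|\log(n/\ell')+2\eps k\log n+(m+3)k-\tfrac1m\E h(J).
\]
Since $\binom nk\ge(n/k)^k$ and $\log(n/\ell')=\log d-o(\log n)$, it follows that
\begin{equation}\label{Dbound}
D_i\ge\E|F|\log d+\tfrac1m\E h(J)-3\eps k\log n .
\end{equation}

\medskip\noindent\emph{Step 3: the hazard of $J$.}
Call $v\in B^j$ \emph{clean} if $v\notin K^{j'}$ for all $j'\ne j$, and $\pi(v,K^{j'})\le\eta$ for all $j'\in[m]$. Let $C^j$ be the set of clean vertices of $B^j$. For $v\in C^j$, define
\[
\LL(j,v):=\big\{L\ni v:|L\cap K^j|=2\text{ and }|L\cap K^{j'}|\le1\text{ for all }j'\ne j\big\}.
\]
For $j'\neq j$, the sets $L\ni v$ with $|L\cap K^{j'}|\ge2$ have total weight at most $\pi(v,K^{j'})\le\eta$. Together with \eqref{overlap}, this gives
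\[
w(\LL(j,v))\ge\sum_{u\in K^j\setminus\{v\}}h(uv)-m\eta .
\]
Each member of $\LL(j,v)$ contains an edge of $J$, and no $L$ belongs to more than two of these families. By the symmetry between the copies,
\[
\tfrac1m\E h(J)\ge\frac12\,\E\sum_{v\in C^1}\sum_{u\in K\setminus\{v\}}h(uv)-\eps\lambda k .
\]
Of course $h(J)\ge0$ as well. By \eqref{Dbound}, the lemma holds with $F_i:=F$ and $C_i:=C^1$, provided that $\E|B\setminus C^1|\le2\eps k$.

\medskip\noindent\emph{Step 4: most of $B$ is clean.}
Let $\mathcal E$ be the event that $kW(K^j)/\ell\le\eps^2\eta/2$ for all $j\in[m]$. By Lemma~\ref{Wbound}, $\E[kW(K^j)/\ell]=O(\lambda/\log n)=o(\eta)$. So $\mathcal E$ fails with probability $o(1)$, and its failure contributes $o(k)$ to $\E|B\setminus C^1|$. There are two ways in which $v\in B$ may fail to be clean.

The first is that $\pi(v,K)>\eta$. Condition on $\F_i$ and $K$, and fix $v\in K$ with $\pi:=\pi(v,K)>\eta$. For $s\ge2$ we have
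\[
\E\, g(\mathrm{Bin}(s,\eps))=s\eps\big(1-(1-\eps)^{s-1}\big)\ge\eps^2s,
\]
so $\pi(v,S)$ has conditional mean at least $\eps^2\pi$. Whether $u\in K\setminus\{v\}$ belongs to $S$ affects $\pi(v,S)$ by at most
\[
c_u:=2w(\{L\ni u,v:|L\cap K|\ge3\}).
\]
We have $\sum_uc_u=2\pi$, and $c_u\le2/\eps$ by Lemma~\ref{edges}(a). By Lemma~\ref{mcd}, the conditional probability that $\pi(v,S)\le\eps^2\eta/2$ is at most $\exp(-\eps^5\eta/8)=o(1)$. But $B$ is disjoint from $S\cup R(S)$, so on $\mathcal E$ every $v\in B$ satisfies $\pi(v,S)\le\eps^2\eta/2$, by \eqref{list}. The vertices which fail in the first way therefore contribute $o(k)$.

The second is that $v\in K^j$ or $\pi(v,K^j)>\eta$ for some $j\ge2$. On $\mathcal E$, by \eqref{list}, such a vertex lies in $K^j\cup R(K^j)$. This set has size at most $2\ell$ and is conditionally independent of $B$ given $\G$. Each vertex outside $P^a$ lies in $B$ with conditional probability at most $k/\ell'$. So the vertices outside $P^a$ which fail in the second way contribute at most $2m\ell k/\ell'=o(k)$. Finally, $B\cap P^a=F^{a+1}\setminus F^a$ has expected size at most $\eps k$, by \eqref{stable}.

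In total $\E|B\setminus C^1|\le\eps k+o(k)$, as required.
\end{proof}

\section{Controlling the evolution of a weighted process}\label{sec:lower}

In this section we prove Proposition~\ref{lower}, and we assume its hypotheses throughout. Set $\beta:=\log\frac1{1-\rho}=O(1)$. Note that $\lambda\le k\beta\le2\log n$, and hence $t=O(n^2\log n/k^3)$.

A random $k$-set contains one of $ir$ given edges with probability at most $ir^2/N$. If $t\le\sqrt n$, then $tr^2/N=o(1)$, and so
\[
\zeta\ge\prod_{i<t}(1-ir^2/N)\ge\exp\big(-(1+o(1))N\rho^2/2\big).
\]
This suffices, so from now on $t>\sqrt n$.

We generate a new random sequence $K_1,K_2,\dots$, with natural filtration $(\F_i)$, using weights $z_i(K)$ on the $k$-sets. Initially $z_0(K):=1/\binom nk$. For a vertex set $S$, write
\[
z_i(S):=\sum_{K\supseteq S}z_i(K),\qquad Z_i:=z_i(\emptyset),\qquad p_i(S):=z_i(S)/Z_i .
\]
We choose $K_{i+1}=K$ with probability $p_i(K)$, and then set
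\[
z_{i+1}(K):=z_i(K)\,\frac{1\{|K\cap K_{i+1}|\le1\}}{1-b_i(K)},\qquad\text{where}\quad b_i(K):=\PP(|K\cap K_{i+1}|\ge2\mid\F_i).
\]
The chosen cliques form a packing, and every $z_i(S)$ is a martingale.

For each edge $e$, define
\[
M_i(e):=z_i(e)\prod_{j<i}(1-p_j(e))
\]
as long as $e$ is open, and let $M_i(e)$ keep its last value once $e$ has been used. This is also a martingale. Indeed, if $e$ is open at time $i$, then the outcomes with $e\subseteq K_{i+1}$ contribute $p_i(e)M_i(e)$ to the conditional mean of $M_{i+1}(e)$. The others contribute $(1-p_i(e))M_i(e)$. Note that $M_0(e)=r/N$.

Set $\xi:=\sqrt t\,k^4(\log n)/n^2$, so that $\xi=o(1)$ and $t\xi=o(N\rho^2)$. We stop the process at time $\tau$, the minimum of $t$ and the first $i$ at which one of the following fails:
\begin{enumerate}
\item $|Z_i-1|\le\xi$;
\item $|M_i(e)N/r-1|\le n^{-1/10}$ for every edge $e$;
\item $z_i(S)\le n^{1/100}(k/n)^{|S|}$ whenever $|S|\in\{3,4\}$.
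\end{enumerate}

\begin{claim}\label{pe}
If $i<\tau$, then $p_i(e)\le(1+o(1))r/(N-ir)$ for every edge $e$.
\end{claim}

\begin{proof}
We may assume that $e$ is open at time $i$. Let $P_j:=\prod_{l<j}(1-p_l(e))$. For $j\le i$, conditions (1) and (2) give
\[
P_j-P_{j+1}=P_j\,p_j(e)=M_j(e)/Z_j=(1+o(1))r/N .
\]
Since $ir/N\le1-\eps$, summing gives $P_i=(1+o(1))(1-ir/N)$. The claim follows from the case $j=i$.
\end{proof}

In particular, for $i<\tau$, every vertex $v$ and every $k$-set $K$, we have
\begin{equation}\label{bK}
p_i(\{v\})=O(k/n)\qquad\text{and}\qquad b_i(K)\le(1+o(1))\frac{r^2}{N-ir}=O(k^4/n^2)=o(1).
\end{equation}
So the process is well defined up to time $\tau$. We also note that
\begin{equation}\label{harm}
\sum_{j<i}\frac r{N-jr}\le\log\frac1{1-ir/N}\le\beta\qquad\text{for all }i\le t .
\end{equation}

\begin{lemma}\label{survive}
We have $\PP(\tau<t)\le n^{-3}$.
\end{lemma}

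\begin{proof}[Proof of Proposition~\ref{lower}, assuming Lemma~\ref{survive}]
Consider any outcome $(K_1,\dots,K_t)$ with $\tau=t$. By \eqref{bK} and \eqref{harm}, its probability is
\begin{align*}
\binom nk^{-t}\prod_{i<t}\bigg(Z_i\prod_{j<i}\big(1-b_j(K_{i+1})\big)\bigg)^{-1}
&\le\binom nk^{-t}\exp\bigg(2t\xi+(1+o(1))\sum_{i<t}r\log\frac1{1-ir/N}\bigg)\\
&\le\binom nk^{-t}\exp\big((1+o(1))N\phi(\rho)\big).
\end{align*}
These outcomes are packings, and their probabilities sum to at least $1-n^{-3}$. Hence $\zeta\ge(1-n^{-3})\exp(-(1+o(1))N\phi(\rho))$. The first factor is negligible, as $N\phi(\rho)\ge1/n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{survive}]
We show that each condition fails at time $\tau$ with probability $o(n^{-3})$. All one-step estimates are for $i<\tau$.

\medskip\noindent\emph{Condition (1).}
The weight removed in one step is $Z_ib_i(K_{i+1})$, and the surviving weights are multiplied by $1+O(k^4/n^2)$. So $|Z_{i+1}-Z_i|=O(k^4/n^2)$. By Lemma~\ref{freedman} and a union bound over $i$, the failure probability is $\exp(-\Omega(\log^2n))$.

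\medskip\noindent\emph{Condition (2).}
The increment of $M_i(e)$ is zero unless $e$ is open at time $i+1$. In that case the weight removed from $z_i(e)$ is at most $\sum_{f\in E(K_{i+1})}z_i(e\cup f)$. At most $k$ of the sets $e\cup f$ have size $3$, and none does unless $K_{i+1}$ meets $e$. The rest have size $4$. By (3), Claim~\ref{pe} and \eqref{bK},
\[
\frac Nr\,|M_{i+1}(e)-M_i(e)|=O(n^{1/100})\bigg(\frac{k^4}{n^2}+\frac{k^2}n\,1\{K_{i+1}\cap e\ne\emptyset\}\bigg)\le n^{-3/10}.
\]
The indicator has conditional mean $O(k/n)$. So the conditional variances of these normalised increments sum to at most
\[
O(n^{1/50})\,t\bigg(\frac{k^8}{n^4}+\frac{k^5}{n^3}\bigg)=O(n^{1/50}\log n)\bigg(\frac{k^5}{n^2}+\frac{k^2}n\bigg)\le n^{-3/10}.
\]
By Lemma~\ref{freedman} and a union bound over $e$ and $i$, the failure probability is $\exp(-\Omega(n^{1/10}))$.

\medskip\noindent\emph{Condition (3).}
Fix $S$ with $|S|\in\{3,4\}$. We bound the $m$th moment of $z_i(S)$ for $m:=1000$. Fix $k$-sets $A_1,\dots,A_m\supseteq S$, not necessarily distinct, and let $Y_i:=\prod_az_i(A_a)$. For $a\ge2$, set $U_a:=A_1\cup\dots\cup A_{a-1}$ and $s_a:=|A_a\cap U_a|$.

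Let $c_{i,a}$ be the conditional probability that $K_{i+1}$ shares an edge with $A_a$ and also shares an edge with one of $A_1,\dots,A_{a-1}$. The conditional probability that $K_{i+1}$ shares an edge with none of $A_1,\dots,A_m$ is exactly
\[
1-\sum_ab_i(A_a)+\sum_{a\ge2}c_{i,a}.
\]
Since $\prod_a(1-b_i(A_a))\ge1-\sum_ab_i(A_a)=1-o(1)$, it follows that
\begin{equation}\label{drift}
\E[Y_{i+1}\mid\F_i]\le Y_i\Big(1+(1+o(1))\sum_{a\ge2}c_{i,a}\Big).
\end{equation}

In the event defining $c_{i,a}$, the clique $K_{i+1}$ contains a pair in $A_a\cap U_a$, or a triple in $A_a\cup U_a$ which meets $A_a\cap U_a$, or a quadruple in $A_a\cup U_a$. By Claim~\ref{pe} and (3),
\[
c_{i,a}\le(1+o(1))\binom{s_a}2\frac r{N-ir}+O(n^{1/100})\bigg(\frac{s_ak^5}{n^3}+\frac{k^8}{n^4}\bigg).
\]
This bound is deterministic. By \eqref{harm}, its sum over $i<t$ is at most $(1+o(1))\beta\binom{s_a}2+o(s_a)$.

Write $s_a=|S|+j_a$, so that $\binom{s_a}2\le6+j_a(k+3)/2$. By hypothesis, $\beta k/2\le(1-\eps/2)\log(n/k^2)$. Iterating \eqref{drift} therefore gives
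\[
\E\,Y_{i\wedge\tau}=O(1)\binom nk^{-m}\prod_{a\ge2}(n/k^2)^{(1-\eps/3)j_a}.
\]

Given $A_1,\dots,A_{a-1}$, the proportion of $k$-sets $A_a\supseteq S$ with $j_a=j$ is at most $\binom{mk}j(k/n)^j\le(mk^2/n)^j$. Moreover,
\[
\sum_{j\ge0}\big(m(k^2/n)^{\eps/3}\big)^j\le2 .
\]
Summing over $A_m,A_{m-1},\dots,A_1$ in turn, we obtain
\[
\E\big[z_{i\wedge\tau}(S)^m\big]=O\big(z_0(S)^m\big)=O\big((k/n)^{m|S|}\big).
\]
By Markov's inequality, $z_{i\wedge\tau}(S)$ violates (3) with probability $O(n^{-10})$. A union bound over the at most $n^6$ pairs $(S,i)$ completes the proof.
\end{proof}

\section{Upper bounds in random graphs}\label{sec:Gnp}

As in~\cite[Section~6]{GM}, we apply the first moment method in $G(n,m)$.

\begin{proof}[Proof of Theorem~\ref{Gnp}]
Fix a small $\eps>0$ and let $m:=\lceil pN+n^{3/2}\rceil$. With high probability $G(n,p)$ has at most $m$ edges, and so $\nu_k\le m/r$. We may therefore assume that $(1+\eps)x\le1-\eps$. In particular,
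\[
\phi(x)/x=(\gamma-2)(\log n)/r .
\]
Set $t:=\lceil(1+\eps)xpN/r\rceil$ and $M:=tr$. By monotonicity, it suffices to show that the expected number $\mu$ of families of $t$ edge-disjoint $k$-cliques in $G(n,m)$ tends to $0$.

Since $n^kp^r\ge1$, we have $(k-1)\log(1/p)\le2\log n$. As $x\ge\phi(x)/x$, it follows that $x=\Omega(1/k)$. Hence $\lambda=\Omega(1)$, $t=n^{2-o(1)}$ and $\log d\sim\log n$.

If $p\le1/2$, then $\rho\le(1-\eps+o(1))p$, and convexity gives
\[
\log\tfrac1{1-\rho}\le(1-\eps+o(1))\log\tfrac1{1-p}\le(1-\eps+o(1))\log\tfrac1p .
\]
If instead $k\sim2\log_{1/p}n$, then $\gamma\log n=o(k^2)$, and so $\rho=o(1)$. In both cases \eqref{endpoint} applies, and Proposition~\ref{upper} gives $\zeta\le\exp(-(1-o(1))N\phi(\rho))$.

A given set of $M$ edges lies in $G(n,m)$ with probability
\[
\Big(\frac mN\Big)^M\prod_{j<M}\frac{1-j/m}{1-j/N}=p^M\exp\big(N\phi(\rho)-m\phi(M/m)+o(t)\big).
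\]
There are $\binom nk^t\zeta/t!$ families, and $n^{\gamma t}/t!=\exp((1+o(1))(\gamma-2)t\log n)$. Therefore
\[
\log\mu\le(1+o(1))M\phi(x)/x-m\phi(M/m)+o(N\phi(\rho)).
\]
Now $M/m\sim(1+\eps)x$ and $\phi(y)/y^2$ is increasing, so
\[
m\phi(M/m)\ge(1+\eps-o(1))M\phi(x)/x .
\]
Also, $N\phi(\rho)\le M\rho=O(M\phi(x)/x)$. We conclude that
\[
\log\mu\le-(\eps-o(1))(\gamma-2)\,t\log n\to-\infty,
\]
as required.
\end{proof}

\end{document}
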